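\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\overline{x}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A direct solution of the ergodic problem for Bellman equations degenerating at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bardi, Cesaroni and Rossi on the unique solvability of the ergodic Bellman equation in a bounded invariant domain. We solve the equation in subdomains with zero boundary data, choosing the constant so that the minimum of the solution on a fixed compact set is also zero. A bounded barrier and the Harnack inequality then give a uniform bound, and one passage to the limit produces a bounded solution. The discounted problem, the Neumann approximation and the blow-up argument of the original proof are not needed.
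\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain. To the linear operators
\[
L_\alpha u:=b(x,\alpha)\cdot Du+\tr\big(a(x,\alpha)D^2u\big),\qquad \alpha\in A,
\]
and a running cost $l$ we associate the Hamilton-Jacobi-Bellman (HJB) operators
\[
F[u]:=\sup_{\alpha\in A}\,(-L_\alpha u),\qquad
H[u]:=\sup_{\alpha\in A}\,\big(-L_\alpha u-l(x,\alpha)\big).
\]
Bardi, Cesaroni and Rossi \cite{bcr} studied the case where the normal diffusion vanishes on $\partial\Omega$ and $L_\alpha d$ is positive nearby, $d$ being the distance from the boundary. They proved a Liouville property for $F$ and then their main result on the ergodic equation
\begin{equation}\label{cell}
H[\chi]=c\qquad\text{in }\Omega.
\end{equation}
Namely, there is exactly one $c\in\R$ for which \eqref{cell} has a viscosity solution with
\begin{equation}\label{bcond}
\chi(x)=o(-\log d(x))\qquad\text{as }x\to\partial\Omega,
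\end{equation}
and this solution is of class $C^2$ and unique up to additive constants. The purpose of this note is to give a simpler proof of that theorem.

The existence proof in \cite{bcr} passes to the limit three times. First, the discounted equation $\lambda u_\lambda+H[u_\lambda]=0$ is solved through Neumann problems with regularized coefficients and domains. Next, $u_\lambda-u_\lambda(\tilde x)$ is bounded locally by a contradiction argument, which involves rescaling and a second limit. Finally $\lambda\to0$. The vanishing discount method is also used in \cite{bc} for the problem in $\R^n$. Castorina, Cesaroni and Rossi \cite{ccr} take existence from \cite{bcr} and show that $\chi$ is bounded.

We work with equation \eqref{cell} throughout. Fix a large compact set $K\subset\Omega$. In a subdomain containing $K$, solve $H[u]=c$ with zero boundary data, and use the intermediate value theorem to choose $c$ so that $\min_Ku=0$. With this choice a bounded barrier gives a lower bound for $u$ that does not depend on the subdomain. The Harnack inequality turns it into an upper bound, and we let the subdomain increase to $\Omega$. For uniqueness we compare any viscosity solution with the classical one just constructed, so no regularity theory for viscosity solutions is required. The results we quote are classical facts on uniformly elliptic equations, applied at positive distance from $\partial\Omega$.

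Several ingredients come from earlier work. The Lyapunov function $d^{-\kappa}$, the proof of the Liouville property and its use for uniqueness are from \cite{bcr}; we include them in condensed form to be self-contained. The bounded barrier $d^\rho$ is from \cite{ccr}. Dirichlet problems on increasing domains are used for other ergodic equations in \cite{ks}, and a constant in such problems is tuned to normalize the solution in \cite{ab}, for the multiplicative Poisson equation. The Harnack inequality is a standard way to bound oscillations in ergodic control, see \cite[Ch.~3]{abg}. Our contribution is the normalization above, which makes the a priori bound immediate. We do not treat the applications to stochastic control given in \cite{bcr}.

Section \ref{main} contains the hypotheses and the statements. Section \ref{sec:lyap} has the one computation needed near the boundary, and Section \ref{sec:liou} derives the Liouville property from it. The ergodic problem is solved in Section \ref{sec:ergo}.

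\section{Main results}\label{main}
The setting is that of \cite{bcr}. The set $\Omega$ is bounded, open and connected, with $C^2$ boundary. The signed distance $d$, positive in $\Omega$, is $C^2$ near $\partial\Omega$ \cite[Lemma 14.16]{gt}. We write $\Omega_\delta:=\{x\in\Omega\mid d(x)<\delta\}$.

The set $A\subseteq\R^m$ is closed. The coefficients $b$ and $a=\sigma\sigma^T$ are bounded and continuous on $\overline\Omega\times A$, and $b$ is uniformly continuous in $x$, uniformly in $\alpha$. For some $B>0$ and $\beta\in(1/2,1]$,
\begin{equation}\label{reg2}
|\sigma(x,\alpha)-\sigma(y,\alpha)|\le B|x-y|^\beta\qquad\forall x,y\in\overline\Omega,\ \alpha\in A.
\end{equation}
These hypotheses are always in force.

At the boundary we consider, for fixed constants $\delta_0,k>0$ and $\gamma<2\beta-1$, the conditions
\begin{equation}\label{bdry}
\sigma^T(\ox,\alpha)Dd(\ox)=0,\qquad L_\alpha d\ge k\,d^\gamma\quad\text{in }\Omega\cap B_{\delta_0}(\ox).
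\end{equation}
They are required in a weak form or in a strong form:
\begin{align}
&\text{for every $\ox\in\partial\Omega$, \eqref{bdry} holds for some $\alpha\in A$;}\label{weak}\\
&\text{for every $\ox\in\partial\Omega$, \eqref{bdry} holds for all $\alpha\in A$.}\label{inv}
\end{align}
We say that $F$ satisfies the Strong Maximum (Minimum) Principle if every viscosity subsolution (supersolution) of $F=0$ attaining its maximum (minimum) in $\Omega$ is constant.

\begin{theorem}\label{liouville}
Let $\kappa>0$.
\begin{itemize}
\item[(i)] Assume \eqref{weak} and the Strong Maximum Principle. Every viscosity subsolution $u\in USC(\Omega)$ of $F=0$ with $\limsup_{x\to\partial\Omega}u\,d^\kappa\le0$ is constant.
\item[(ii)] Assume \eqref{inv} and the Strong Minimum Principle. Every viscosity supersolution $v\in LSC(\Omega)$ of $F=0$ with $\liminf_{x\to\partial\Omega}v\,d^\kappa\ge0$ is constant.
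\end{itemize}
\end{theorem}
This covers the logarithmic growth conditions of \cite{bcr}, since $d^\kappa\log d\to0$ at $\partial\Omega$.

For the ergodic problem, $l:\overline\Omega\times A\to\R$ is bounded and, for some $\eta\in(0,1]$,
\begin{equation}\label{reg3}
|b(x,\alpha)-b(y,\alpha)|,\ |l(x,\alpha)-l(y,\alpha)|\le B|x-y|^\eta\qquad\forall x,y\in\overline\Omega,\ \alpha\in A.
\end{equation}
Moreover the diffusion is nondegenerate in the interior:
\begin{equation}\label{sell}
\text{for each compact $K\subset\Omega$ there is $\nu_K>0$ such that $a\ge\nu_KI$ on $K\times A$.}
\end{equation}

\begin{remark}
In \cite{bcr} nondegeneracy is written as $a>0$ on $\Omega\times A$, which is equivalent to \eqref{sell} when $A$ is compact. For general $A$ it is used there in the sense of \eqref{sell}, through the ellipticity constants on compact sets in the Krylov-Safonov estimates. This reading is necessary: with pointwise positivity alone the theorem is false, see Remark \ref{counter}.
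\end{remark}

\begin{theorem}\label{cellthm}
Assume \eqref{inv}, \eqref{reg3} and \eqref{sell}. Then \eqref{cell} has a solution $(c,\chi)\in\R\times C^2(\Omega)$ with
\[
|c|\le\|l\|_\infty,\qquad \|\chi\|_\infty\le C\|l\|_\infty,
\]
where $C$ does not depend on $l$. If $v\in C(\Omega)$ is a viscosity solution of $H[v]=c'$ and $v\,d^\kappa\to0$ at $\partial\Omega$ for some $\kappa>0$, then $c'=c$ and $v-\chi$ is constant.
\end{theorem}
A bounded function satisfies \eqref{bcond}, and \eqref{bcond} implies the growth condition imposed on $v$. So this statement contains \cite[Theorem 2.2]{bcr}, together with the stronger uniqueness result of that paper and the boundedness of $\chi$ proved in \cite{ccr}.

\section{Lyapunov functions}\label{sec:lyap}
Note that $\gamma<1$, so the exponent $p$ below can have either sign. Negative values give Lyapunov functions and positive values give bounded barriers.

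\begin{proposition}\label{lyap}
Let $p<1-\gamma$, $p\ne0$. As $x\to\partial\Omega$,
\[
\sup_{\alpha\in A}L_\alpha(d^p/p)\to+\infty\ \text{ under \eqref{weak}},\qquad
\inf_{\alpha\in A}L_\alpha(d^p/p)\to+\infty\ \text{ under \eqref{inv}}.
\]
\end{proposition}
\begin{proof}
Let $x\in\Omega$ be close to $\partial\Omega$, let $\ox$ be its nearest boundary point, and let $\alpha$ satisfy \eqref{bdry} at $\ox$. Since $Dd(x)=Dd(\ox)$, condition \eqref{reg2} gives $|\sigma^T(x,\alpha)Dd(x)|\le Bd(x)^\beta$. Hence, at $x$,
\[
L_\alpha(d^p/p)=d^{p-1}L_\alpha d+(p-1)d^{p-2}|\sigma^TDd|^2
\ge d^{p-1+\gamma}\big(k-|p-1|B^2d^{2\beta-1-\gamma}\big).
\]
The right-hand side tends to $+\infty$ as $d\to0$, because $p-1+\gamma<0<2\beta-1-\gamma$.
\end{proof}

\section{Nonexistence of nonconstant solutions}\label{sec:liou}
\begin{proof}[Proof of Theorem \ref{liouville}]
(i) It suffices to show that $u$ attains its maximum. By Proposition \ref{lyap} with $p=-\kappa$, for small $\delta$ we have $F[d^{-\kappa}]>0$ in $\Omega_\delta$. Let $K:=\Omega\setminus\Omega_\delta$ and suppose that $\sup_\Omega u>\max_Ku$. For small $\eps>0$, the function $u-\eps d^{-\kappa}$ still exceeds $\max_Ku$ somewhere, and it tends to $-\infty$ at $\partial\Omega$. It therefore has a maximum point, which lies in $\Omega_\delta$. There $\eps F[d^{-\kappa}]\le0$ by the definition of subsolution, a contradiction.

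(ii) Under \eqref{inv}, Proposition \ref{lyap} gives $F[-d^{-\kappa}]<0$ in $\Omega_\delta$ for small $\delta$. If $\inf_\Omega v<\min_Kv$, then in the same way $v+\eps d^{-\kappa}$ has a minimum point in $\Omega_\delta$, where $\eps F[-d^{-\kappa}]\ge0$. This is impossible, so $v$ attains its minimum and is constant.
\end{proof}

\section{The ergodic HJB equation}\label{sec:ergo}
We now assume \eqref{inv}, \eqref{reg3} and \eqref{sell}.

\subsection{Classical tools}
In an open set $G\subset\subset\Omega$ the operators $L_\alpha$ are uniformly elliptic, and $a,b,l$ are bounded and H\"older continuous in $x$, all uniformly in $\alpha$. The following standard facts therefore apply.

\medskip\noindent
{\bf Maximum principles.} {\em The operator $F$ satisfies the Strong Minimum Principle in $\Omega$. If $u,v\in C^2(G)\cap C(\overline G)$, $H[u]\le H[v]$ in $G$ and $u\le v$ on $\partial G$, then $u\le v$ in $G$.}

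For the first statement see \cite{bdl}. For the second, take $E=e^{\mu x_1}$ with $\mu$ so large that $L_\alpha E\ge E$ in $G$ for all $\alpha$. Then $H[u+\eps E]<H[v]$, so $u+\eps E-v$ has no interior maximum, and we let $\eps\to0$.

\medskip\noindent
{\bf Dirichlet problem} (Safonov \cite{s}). {\em If $G$ is a smooth domain, $c\in\R$ and $g\in C(\partial G)$, there is a unique $u\in C^2(G)\cap C(\overline G)$ with $H[u]=c$ in $G$ and $u=g$ on $\partial G$. For $G'\subset\subset G$,
\begin{equation}\label{schauder}
\|u\|_{C^{2,\theta}(\overline{G'})}\le C\big(1+|c|+\|u\|_{L^\infty(G)}\big),
\end{equation}
with $\theta\in(0,1)$ and $C$ independent of $c$ and $g$.}

\medskip\noindent
{\bf Harnack inequality} (Krylov-Safonov). {\em If $G$ is connected and $K\subset G$ is compact, there is $C_0\ge1$, depending only on $K,G,a,b$, such that every nonnegative $w\in C^2(G)$ with $|F[w]|\le2$ satisfies}
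\begin{equation}\label{harnack}
\max_Kw\le C_0\big(\min_Kw+1\big).
\end{equation}

This is the inequality for linear equations with measurable coefficients and bounded right-hand side \cite[Theorems 9.20 and 9.22]{gt}, applied along chains of balls. Indeed, let $\alpha(x)$ be the first term of a fixed dense sequence in $A$ for which $-L_\alpha w(x)>F[w](x)-1$. Then $\alpha(\cdot)$ is measurable and $|L_{\alpha(x)}w(x)|\le3$.

\subsection{Well-posedness}
\begin{proof}[Proof of Theorem \ref{cellthm}]
Equation \eqref{cell} is preserved when $l,c,\chi$ are multiplied by the same positive number, and for $l\equiv0$ it has the solution $(0,0)$. For existence it is thus enough to assume $\|l\|_\infty=1$ and to bound $\chi$ independently of $l$.

Fix $\rho\in(0,1-\gamma)$. By Proposition \ref{lyap} there is $\delta\in(0,1)$ such that the compact set $K:=\Omega\setminus\Omega_\delta$ is nonempty, $d\in C^2(\Omega_\delta)$, and $L_\alpha d^\rho\ge2$ in $\Omega_\delta$ for all $\alpha$. Then
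\begin{equation}\label{barrier}
H[d^\rho]\le-1,\qquad H[-d^\rho]\ge1\qquad\text{in }\Omega_\delta.
\end{equation}
Take smooth connected open sets $G_0\subset\subset G_1\subset\subset\cdots$ with union $\Omega$ and $K\subset G_0$. Let $C_0$ be the constant in \eqref{harnack} for $K$ and $G_0$. In the first two steps $G$ is any one of the $G_j$.

\medskip
Step 1. {\em Choice of the constant.}\\
For $c\in\R$ let $u_c$ be the solution of
\[
H[u_c]=c\quad\text{in }G,\qquad u_c=0\quad\text{on }\partial G,
\]
and set $m(c):=\min_Ku_c$. Since $H$ is convex, comparison gives $tu_c+(1-t)u_{c'}\le u_{tc+(1-t)c'}$ for $t\in[0,1]$. So $m:\R\to\R$ is concave, hence continuous. Since $-1\le H[0]\le1$, comparison also gives $u_{-1}\le0\le u_1$. Therefore $m(c)=0$ for some $c\in[-1,1]$. We fix this $c$ and write $u:=u_c$.

\medskip
Step 2. {\em A priori bound.}\\
Let $M:=\max_Ku$. Then $0\le u\le M$ on $K\cup\partial G$, which contains the boundary of the open set $G\setminus K\subset\Omega_\delta$. On the closure of this set $0\le d^\rho\le1$. By \eqref{barrier} and comparison,
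\[
d^\rho-1\le u\le M+1-d^\rho\qquad\text{in }G\setminus K.
\]
Thus $-1\le u\le M+1$ in all of $G$. The function $w:=u+1$ is nonnegative in $G_0$, with $\min_Kw=1$ and $|F[w]|\le|c|+\|l\|_\infty\le2$. So \eqref{harnack} gives $M+1\le2C_0$, that is,
\begin{equation}\label{bound}
-1\le u\le2C_0\qquad\text{in }G.
\end{equation}

Step 3. {\em Existence.}\\
Let $(c_j,\chi_j)$ be the pair $(c,u)$ obtained for $G=G_j$. By \eqref{bound} and by \eqref{schauder}, applied in each fixed $G_i$ to the functions $\chi_j$ with $j\ge i$, a diagonal subsequence converges in $\R\times C^2_{\rm loc}(\Omega)$. The limit $(c,\chi)$ solves \eqref{cell}, with $|c|\le1$ and $|\chi|\le2C_0$. The constant $C_0$ does not depend on $l$.

\medskip
Step 4. {\em Uniqueness.}\\
Here $l$ need not be normalized. Let $(c',v)$ be as in the statement. Set $w:=v-\chi$ if $c'\ge c$, and $w:=\chi-v$ if $c'<c$. Suppose that $\psi\in C^2$ and $w-\psi$ has a local minimum at $x$. In the first case $v-(\chi+\psi)$ has a local minimum at $x$, and in the second $v-(\chi-\psi)$ has a local maximum there. Since $\chi\in C^2(\Omega)$, we get at $x$, respectively,
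\[
c'\le H[\chi+\psi]\le c+F[\psi],\qquad\quad
c=H[\chi]\le H[\chi-\psi]+F[\psi]\le c'+F[\psi].
\]
In both cases $F[w]\ge|c-c'|$ in the viscosity sense. Moreover $w\,d^\kappa\to0$ at $\partial\Omega$. By Theorem \ref{liouville}(ii), $w$ is constant, and then $0=F[w]\ge|c-c'|$.
\end{proof}

\begin{remark}\label{counter}
For noncompact $A$, condition \eqref{sell} cannot be replaced by pointwise positivity of $a$. Take
\[
\Omega=(-1,1),\qquad A=[1,\infty),\qquad \sigma=\frac{1-x^2}{\alpha},\qquad b=-x^3,\qquad l=x^2.
\]
Then $a>0$ on $\Omega\times A$, and the other hypotheses hold with $\beta=\eta=1$ and $\gamma=0$. Equation \eqref{cell} reads
\[
F[\chi]=x^3\chi'+(1-x^2)^2\max\{-\chi'',0\}=x^2+c.
\]
Suppose that it has a $C^2$ solution satisfying \eqref{bcond}. Taking $x=0$ gives $c\ge0$, so $F[\chi]\ge0$. The proof of Theorem \ref{liouville}(ii) shows, without using the Strong Minimum Principle, that $\chi$ has a minimum point $x_0$. There $x_0^2+c=0$, whence $x_0=c=0$. For small $x\ne0$ we have $x^2-x^3\chi'(x)>0$, and the equation forces $\chi''(x)<0$. Since $\chi'(0)=0$, this contradicts the minimality of $\chi(0)$.
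\end{remark}

\end{document}
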